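\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\Id{\mathrm{Id}}
\def\Sess{\sigma_{\mathrm{ess}}}
\def\HH{\mathcal H}

\title{The inf-sup constant of a rectangle and its critical aspect ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The square of the inf-sup constant $\beta$ of the divergence is the bottom of the spectrum of the Cosserat operator. On a rectangle, the corners generate essential spectrum starting at $1/2-1/\pi$. In this article, we determine which rectangles have an eigenvalue below this value. We prove that there is a single critical aspect ratio $L_*$, and that $1.58\le L_*<1.6$. Every rectangle of aspect ratio $L\le L_*$ has only essential spectrum, so that $\beta^2=1/2-1/\pi$. For $L>L_*$, $\beta^2$ is a simple eigenvalue which decreases strictly with $L$, and we compute it up to an error $O(L^{-5})$. The corresponding statements for the Friedrichs and Korn constants follow.
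\end{abstract}

\section{Introduction}

The pressure of a viscous incompressible fluid in a bounded domain $\Omega\subset\mathbf R^2$ is controlled through the inf-sup, or Ladyzhenskaya--Babu\v ska--Brezzi, constant
\[
\beta(\Omega)=\inf_{q\in L^2_0(\Omega)}\ \sup_{v\in H^1_0(\Omega)^2}\frac{\int_\Omega q\,\div v}{\|q\|\,\|\nabla v\|}.
\]
Here $\|\cdot\|$ is the $L^2$ norm, and $L^2_0(\Omega)$ consists of the functions with mean zero. This number enters the stability and error estimates for the Stokes system. It is also tied to the best constants in the inequalities of Friedrichs and Korn \cite{Friedrichs,HP,CD}. Its value is known for very few shapes.
\medskip

The number $\beta(\Omega)^2$ is the minimum of the spectrum of the Cosserat operator $S=\div\Delta^{-1}\nabla$. Corners produce essential spectrum for this operator, and a right angle forces $\beta^2\le 1/2-1/\pi$; see \cite{Friedrichs,Stoyan,CCDL}. For the rectangle
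\[
\Omega_L=(-L,L)\times(-1,1),\qquad L\ge1,
\]
the question is therefore whether an eigenvalue lies below the essential spectrum. Costabel, Crouzeix, Dauge and Lafranche \cite{CCDL} investigated this question numerically. Such computations are delicate, because an eigenfunction becomes more and more singular as its eigenvalue approaches $1/2-1/\pi$.
\medskip

The two ends of the family are understood. For long rectangles, $\beta(\Omega_L)$ is of order $1/L$ \cite{CO,Dobrowolski,CCDL}, so an eigenvalue is present. For the square, Stoyan \cite{Stoyan} conjectured that $\beta^2=1/2-1/\pi$. This was proved very recently by Liu \cite{Liu2}, who treats all regular polygons with the Schwarz--Christoffel map and a Schur test. Liu \cite{Liu1} has also obtained computer-verified enclosures of $\beta$, which certify an isolated eigenvalue for sufficiently elongated rectangles. An enclosure of positive width cannot show that $\beta^2$ equals the corner value. To our knowledge, $\beta(\Omega_L)$ had not been determined for any $L>1$. Nor was it known that $\beta(\Omega_L)$ is monotone in $L$, or that only one transition takes place.
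\medskip

The purpose of this work is to settle the question for the whole family. We prove that there is a number $L_*$, with $1.58\le L_*<1.6$, such that
\[
\beta(\Omega_L)^2=\frac12-\frac1\pi\quad\Longleftrightarrow\quad 1\le L\le L_* .
\]
Beyond $L_*$, $\beta(\Omega_L)^2$ is a simple, strictly decreasing eigenvalue, and
\[
\beta(\Omega_L)^2=\frac12\Big(1-\frac{\pi/L}{\sinh(\pi/L)}\Big)+O(L^{-5}),
\]
with an explicit remainder; see Theorem \ref{th.main}. The only numerical input is the evaluation of elementary functions at finitely many points, which can be checked on a pocket calculator.
\medskip

A related question arises in the study of plasmonic bowtie antennas by Bonnetier, Dapogny, Triki and Zhang \cite{BDTZ}. These authors describe resonances by a variational operator, whose Rayleigh quotient is a ratio of energies. They obtain its essential spectrum by truncating singular solutions $r^{i\xi}\varphi(\theta)$, whose energy diverges logarithmically. They then modify the truncated solutions and insert them in the Rayleigh quotient, to detect eigenvalues outside the essential spectrum. The first of these two steps has a counterpart for the Cosserat operator in \cite{CCDL}, and our Lemma \ref{lem.cut} resembles the second one. Our main observation is that, in a suitable basis, the singular solution at the edge $\xi=0$ is a \emph{positive} sequence and all the couplings have one sign. Modifications of this one solution can then be used both to produce eigenvalues and to exclude them.
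\medskip

The basis comes from the classical superposition method for rectangles of Lam\'e, Mathieu and Koialovich; see \cite{Meleshko}. Excluding spectrum by a positive supersolution is the Schur test. The comparison between rectangles of different lengths, which yields the uniqueness of the transition, rests on a residue computation.
\medskip

In Section \ref{sec.setting}, we reduce the Cosserat operator to two explicit quadratic forms. Section \ref{sec.sing} introduces the singular sequences and the estimates that go with them. They are used in Section \ref{sec.bounds} to confine the spectrum. Rectangles of different lengths are compared in Section \ref{sec.comp}, and the main theorem is proved in Section \ref{sec.main}. The short Appendix \ref{sec.korn} deals with Korn's constant on non-smooth domains.

\section{The Cosserat operator of a rectangle}\label{sec.setting}

\subsection{Generalities}

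Points of $\Omega=\Omega_L$ are denoted by $(x,y)$, and $\curl u=\partial_xu_2-\partial_yu_1$. Let $\Delta^{-1}$ be the inverse of the Dirichlet Laplacian. The operator $S_L=\div\Delta^{-1}\nabla$ is bounded and self-adjoint on $L^2_0(\Omega_L)$. We use the following facts from \cite[Section 1 and Theorem 3.3]{CCDL}:
\begin{equation}\label{eq.ess}
\beta(\Omega_L)^2=\min\sigma(S_L)>0,\qquad
\Sess(S_L)=\Big[\frac12-\frac1\pi,\frac12+\frac1\pi\Big]\cup\{1\}.
\end{equation}

\subsection{A variational operator on harmonic fields}

Let $V$ be the space of fields $u\in H^1(\Omega)^2$ with $u_1=0$ for $x=\pm L$ and $u_2=0$ for $y=\pm1$. We equip it with the inner product $\int_\Omega\nabla u:\nabla v$. The orthogonal complement of $H^1_0(\Omega)^2$ in $V$ consists of the harmonic fields of $V$. Let $\HH$ be the space of those harmonic fields for which $u_1$ is even and $u_2$ is odd in $y$. We define a self-adjoint operator $A_L$ on $\HH$ by
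\[
\forall v\in\HH,\qquad \int_\Omega\nabla(A_Lu):\nabla v=a(u,v):=\int_\Omega(\div u\,\div v-\curl u\,\curl v).
\]

\begin{proposition}\label{prop.red}
After removal of the eigenspaces for the eigenvalue $1$, the operators $S_L$ and $\frac12(\Id-A_L)\oplus\frac12(\Id+A_L)$ are unitarily equivalent. In particular,
\[
\beta(\Omega_L)^2=\tfrac12\,(1-\|A_L\|).
\]
\end{proposition}

\begin{proof}
Expand $u_1$ in the functions $\sin\mu(L-x)\cos\nu(1-y)$ and $u_2$ in the functions $\cos\mu(L-x)\sin\nu(1-y)$, where $2L\mu/\pi$ and $2\nu/\pi$ are nonnegative integers. One sees, frequency by frequency, that $(\div,\curl):V\to L^2_0(\Omega)\times L^2(\Omega)$ is unitary. Hence $\div\div^*=\Id$ and $\curl\curl^*=\Id$.

Let $\Pi$ be the orthogonal projection of $V$ onto $H^1_0(\Omega)^2$. By definition, $S_L=\div\Pi\div^*$. The map $(u_1,u_2)\mapsto(u_2,-u_1)$ is an isometry of $H^1_0(\Omega)^2$ which turns the curl into the divergence. Thus we also have $S_L=\curl\Pi\curl^*$ on $L^2_0(\Omega)$.

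Let $J_1$ be the restriction of $\div$ to $\HH$, with values in the functions of $L^2_0(\Omega)$ that are even in $y$. Let $J_2$ be the restriction of $\curl$ to $\HH$, with values in the functions that are odd in $y$. Since $\Pi$ commutes with the reflection in $y$, we get $\Id-S_L=J_1J_1^*\oplus J_2J_2^*$. On the other hand, $J_1^*J_1=\frac12(\Id+A_L)$ and $J_2^*J_2=\frac12(\Id-A_L)$. The claim follows because $JJ^*$ and $J^*J$ are unitarily equivalent on the orthogonal complements of their kernels.
\end{proof}

\subsection{Two explicit quadratic forms}

Let $\Lambda_+=\{1,2,\dots\}$ and $\Lambda_-=\{\frac12,\frac32,\dots\}$. For $m\in\Lambda_+\cup\Lambda_-$ and $n\in\Lambda_+$, set $\mu=\pi m/L$, $\nu=\pi n$, and
\[
E_m=\Big(\frac{\sin\mu(L-x)\cosh\mu y}{L\mu\sinh\mu},\,0\Big),
\]
\[
F_n^+=\Big(0,\,\frac{\cosh\nu x\,\sin\nu(1-y)}{\nu\sinh\nu L}\Big),\qquad
F_n^-=\Big(0,\,\frac{\sinh\nu x\,\sin\nu(1-y)}{\nu\cosh\nu L}\Big).
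\]
Separation of variables in each component shows that these fields form an orthogonal basis of $\HH$. Let $\HH_\pm$ be the closed span of the $E_m$, $m\in\Lambda_\pm$, and of the $F_n^\pm$. These are the two symmetry classes for the reflection in $x$, so they are invariant under $A_L$. Their elements are the sums $u=\sum X_mE_m+\sum Y_nF_n^\pm$ with
\begin{equation}\label{eq.energy}
\sum_{m\in\Lambda_\pm}\frac{X_m^2}m+\sum_{n\ge1}\frac{Y_n^2}n<\infty .
\end{equation}

We parametrize the spectral variable $\kappa\in[2/\pi,1)$ by means of the decreasing function $h(t)=2\pi t/\sinh 2\pi t$. Throughout the article,
\[
\kappa=h(k),\quad 0<k\le k_0,\qquad \tau=\frac{\pi\kappa}2\in\Big[1,\frac\pi2\Big).
\]
Here $h(k_0)=2/\pi$, which gives $0.2736<k_0<0.2737$. For $t>0$, we set
\begin{align*}
D_+(t)&=\frac\pi2\,(\kappa-h(t))\coth\pi t=\tau\coth\pi t-\frac{\pi^2t}{2\sinh^2\pi t},\\
D_-(t)&=\frac\pi2\,(\kappa+h(t))\tanh\pi t=\tau\tanh\pi t+\frac{\pi^2t}{2\cosh^2\pi t}.
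\end{align*}

\begin{proposition}\label{prop.form}
For $u\in\HH_\pm$ with coefficients $(X,Y)$, the quantity $\frac{\pi^2}4\big(\kappa\|\nabla u\|^2-a(u,u)\big)$ equals
\begin{equation}\label{eq.Q}
Q_\pm(X,Y)=\sum_{m\in\Lambda_\pm}\frac{D_+(m/L)}mX_m^2+\sum_{n\ge1}\frac{D_\pm(nL)}nY_n^2-2\sum_{m,n}c_{mn}X_mY_n,
\end{equation}
where $c_{mn}=2mnL^2/(m^2+n^2L^2)^2$.
\end{proposition}

\begin{proof}
Direct integration gives
\[
\|\nabla E_m\|^2=\frac{2\coth\mu}{\pi m},\qquad \|\nabla F_n^+\|^2=\frac{2\coth\nu L}{\pi n},\qquad \|\nabla F_n^-\|^2=\frac{2\tanh\nu L}{\pi n},
\]
as well as $a(E_m,E_m)=h(m/L)\|\nabla E_m\|^2$ and $a(F_n^\pm,F_n^\pm)=\pm h(nL)\|\nabla F_n^\pm\|^2$. Distinct $E_m$ are orthogonal for $a$, and so are distinct $F_n^\pm$. Finally, $E_m$ and $F_n^\pm$ are orthogonal in $V$, so that for $m\in\Lambda_\pm$
\[
a(E_m,F_n^\pm)=2\int_\Omega\div E_m\,\div F_n^\pm=\frac{2\mu\nu}L\Big(\frac2{\mu^2+\nu^2}\Big)^2=\frac4{\pi^2}\,c_{mn}.\qedhere
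\]
\end{proof}

We say that $Q_\pm$ is \emph{positive} if $Q_\pm(X,Y)>0$ for every nonzero pair satisfying \eqref{eq.energy}.

\section{Corner singularity sequences}\label{sec.sing}

Let us introduce
\[
w(y,t)=\frac{2yt^2}{(y^2+t^2)^2},\qquad s_\pm(t)=\sum_{y\in\Lambda_\pm}w(y,t),
\]
so that $mc_{mn}=w(n,m/L)$ and $nc_{mn}=w(m,nL)$. The functions $s_\pm$ are bounded, hence the double series in \eqref{eq.Q} converges absolutely.

The following observation guides the argument, although no proof depends on it. At high frequency, $D_\pm$ tends to $\tau$ and the sums become integrals. Since
\[
\int_0^\infty w(y,t)\,y^{i\xi}\,dy=\frac{\pi\xi/2}{\sinh(\pi\xi/2)}\,t^{i\xi},
\]
the sequences $X_m=(m/L)^{i\xi}$, $Y_n=\pm n^{i\xi}$ play the role of the singular solutions $r^{i\xi}\varphi(\theta)$. They violate \eqref{eq.energy} logarithmically, and the associated spectral values sweep out $[-2/\pi,2/\pi]\setminus\{0\}$. The upper edge corresponds to the constant sequence $X=Y=1$.

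\subsection{Two uses of the singular sequence at the edge}

We call \emph{weights} two sequences $(p_m)_{m\in\Lambda_\pm}$ and $(q_n)_{n\ge1}$ of positive numbers, all but finitely many of which equal $1$.

\begin{lemma}\label{lem.schur}
The form $Q_\pm$ is positive if there are weights such that
\begin{align}
\sum_{n\ge1}w(n,m/L)\,q_n&\le D_+(m/L)\,p_m&&\text{for all }m\in\Lambda_\pm,\label{eq.rowX}\\
\sum_{m\in\Lambda_\pm}w(m,nL)\,p_m&\le D_\pm(nL)\,q_n&&\text{for all }n\ge1.\label{eq.rowY}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta_m$ and $\delta'_n$ be the right-hand sides minus the left-hand sides in \eqref{eq.rowX} and \eqref{eq.rowY}. Expanding the squares shows that, for any weights,
\begin{equation}\label{eq.gs}
Q_\pm(X,Y)=\sum_{m,n}c_{mn}p_mq_n\Big(\frac{X_m}{p_m}-\frac{Y_n}{q_n}\Big)^2+\sum_m\frac{\delta_mX_m^2}{mp_m}+\sum_n\fr<br>ac{\delta'_nY_n^2}{nq_n}.
\end{equation}
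The first sum vanishes only if $(X,Y)$ is a multiple of $(p,q)$. By \eqref{eq.energy}, this forces $X=Y=0$.
\end{proof}

In the opposite direction, we truncate the singular sequence in the manner of \cite{BDTZ}.

\begin{lemma}\label{lem.cut}
Let $\kappa=2/\pi$. The form $Q_-$ takes a negative value if, for some weight $(p_m)$,
\begin{equation}\label{eq.renorm}
\mathcal E:=\sum_{m\in\Lambda_-}\frac{p_m^2D_+(m/L)-(2p_m-1)s_+(m/L)}m+\sum_{n\ge1}\frac{D_-(nL)-s_-(nL)}n<0 .
\end{equation}
\end{lemma}

\begin{proof}
Both series converge absolutely by Lemma \ref{lem.sums}(ii) below. Let $\chi_N(t)=(1-\log^+t/\log N)_+$, and take $X_m=p_m\chi_N(m)$ and $Y_n=\chi_N(n)$. Since $c_{mn}\le C\min(m,n)/\max(m,n)^3$,
\[
\sum_{m,n}c_{mn}(\chi_N(m)-\chi_N(n))^2\le\frac1{\log^2N}\sum_{\min(m,n)\le N}c_{mn}\log^2\frac mn\le\frac C{\log N}.
\]
We apply \eqref{eq.gs} with both weights identically $1$. As $N\to\infty$, its first sum tends to $\sum_m(p_m-1)^2s_+(m/L)/m$. Dominated convergence in the other two sums then gives $Q_-(X,Y)\to\mathcal E$.
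\end{proof}

\subsection{Estimates for the coefficients}

The function $s_+(t)/t^2$ is Mathieu's series. The lower bound in (i) below is Makai's telescoping argument \cite{Makai}.

\begin{lemma}\label{lem.sums}
Let $t>0$.
\begin{itemize}
\item[(i)] If $N\ge t$, then
\[
\frac{t^2}{t^2+N^2+\frac14}\le\sum_{j\ge0}w\big(N+j+\tfrac12,t\big)\le\frac{t^2}{t^2+N^2}.
\]
\item[(ii)] One has
\[
\Big|s_+(t)-1+\frac1{6t^2}+\frac1{30t^4}\Big|\le\frac{0.08}{t^5},\qquad
\Big|s_-(t)-1-\frac1{12t^2}-\frac7{240t^4}\Big|\le\frac{0.08}{t^5}.
\]
\item[(iii)] One has $s_-(t)\le1+\frac15w(\frac12,t)$ if $t\ge1$, and $s_-(t)\le1+\frac18w(\frac12,t)$ if $t\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{(i):} The function $w(\cdot,t)$ is convex on $[t,\infty)$, so the sum is at most $\int_N^\infty w(y,t)\,dy$. The lower bound follows by summing the identity
\[
\frac1{(y-\frac12)^2+t^2+\frac14}-\frac1{(y+\frac12)^2+t^2+\frac14}=\frac{2y}{(y^2+t^2)^2+t^2+\frac14}.
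\]

\noindent\textit{(ii):} We use the Euler--Maclaurin formula, with $\int_0^\infty w\,dy=1$ and $w=2y/t^2-4y^3/t^4+O(y^5)$. The Bernoulli polynomial $B_5$ is bounded by $0.025$ on $[0,1]$. Since $w=-t\,\Im(y+it)^{-2}$, the remainder is at most
\[
\frac{0.025}{120}\int_0^\infty\frac{720\,t\,dy}{(y^2+t^2)^{7/2}}=\frac{0.08}{t^5}.
\]

\noindent\textit{(iii):} For $t\ge2$, (ii) gives $t^2(s_-(t)-1)\le0.101$, while $t^2w(\frac12,t)\ge(16/17)^2>0.88$. For $1\le t\le2$, we apply (i) with $N=2$. Setting $v=4t^2$, it is enough to check that
\[
\frac{4v}{(v+1)^2}+\frac{15v}{(v+9)^2}\le\frac{20}{v+16}.
\]
After clearing denominators and writing $v=4+z$ with $z\ge0$, this reads $z^4+10z^3+413z^2+1256z+420\ge0$.
\end{proof}

Unless otherwise stated, we use the weight
\begin{equation}\label{eq.q}
q_1=\tfrac{13}{12},\qquad q_n=1\quad(n\ge2).
\end{equation}
The left-hand side of \eqref{eq.rowX} is then $g(m/L)$, where $g(t):=s_+(t)+\frac1{12}w(1,t)$.

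\begin{lemma}\label{lem.D}
Let $\kappa=h(k)\in[2/\pi,1)$.
\begin{itemize}
\item[(i)] $D_+$ is increasing and concave, and vanishes at $k$. $D_-$ is decreasing on $[1,\infty)$. Both tend to $\tau$ at infinity.
\item[(ii)] $g(t)\le D_+(t)$ for $t\ge\frac43k$, and $g(t)\le\frac78D_+(t)$ for $\frac43k\le t\le\frac12$.
\item[(iii)] $g(t)\le\min(1,\,2.58\,t^2)$ for all $t>0$, and $g(t)\le\frac12$ for $t\le\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{(i):} In the variable $\alpha=\pi t$, the first two derivatives of $D_+$ are
\[
\frac{\pi\alpha\coth\alpha-\tau-\pi/2}{\sinh^2\alpha}\quad\text{and}\quad
\frac{\coth\alpha}{\sinh^2\alpha}\Big(2\pi+2\tau-\pi\,\frac{2\alpha(2+\cosh2\alpha)}{\sinh2\alpha}\Big).
\]
The first is positive and the second is negative, because $\tau<\pi/2$ and $z(2+\cosh z)\ge3\sinh z$ for $z\ge0$. The derivative of $D_-$ has the sign of $\tau+\pi/2-\pi\alpha\tanh\alpha$, which is negative for $\alpha\ge\pi$.
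\medskip

\noindent\textit{(ii):} Let $D^0$ be the function $D_+$ for $\tau=1$, so that $D_+\ge D^0$. Let $t_0=\frac43k_0\in(0.3648,0.365)$. We have
\[
D^0(0.3648)>0.324,\qquad D^0(\tfrac12)>0.624,\qquad D^0(\tfrac34)>0.882 .
\]
Term by term, $g(t)/t^2$ is decreasing, and $g$ is increasing on $(0,1]$. By Lemma \ref{lem.sums}(i),
\begin{equation}\label{eq.gup}
g(t)\le\frac{13\,t^2}{6(1+t^2)^2}+\frac{t^2}{t^2+9/4}\qquad(t\le\tfrac32).
\end{equation}
We distinguish four ranges of $t$.

$\bullet$ For $t\ge1$, Lemma \ref{lem.sums}(ii) gives
\[
1-g(t)\ge\frac{1+2t^2}{6t^2(1+t^2)^2}+\frac1{30t^4}-\frac{0.08}{t^5}\ge\Big(\frac18+\frac1{30}-0.08\Big)\frac1{t^4}.
\]
This exceeds $1-D^0(t)\le\pi^2t/(2\sinh^2\pi t)\le0.04\,t^{-4}$.

$\bullet$ On $[\frac34,1]$, we have $g\le g(1)<0.85<D^0$. On $[\frac12,\frac34]$, \eqref{eq.gup} gives $g(t)/t\le0.704+0.267<1$, while $D^0(t)\ge t$ by concavity.

$\bullet$ On $[t_0,\frac12]$, \eqref{eq.gup} gives $g(t)\le2.11\,t^2$. The concave function $\frac78D^0(t)-2.11\,t^2$ is positive at both endpoints, so $g\le\frac78D^0$.

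$\bullet$ For $\frac43k\le t\le t_0$, we have $D_+(t)\ge G(t):=\frac\pi2\big(h(\frac34t)-h(t)\big)\coth\pi t$, and $G(t_0)=D^0(t_0)$. It is thus enough to show that
\[
\frac{g(t)}{G(t)}=\frac2\pi\cdot\frac{(1+t^2)^2g(t)}{t^2}\cdot\frac{\tanh\pi t}{1+t^2}\cdot\Big[\frac{1+t^2}{t^2}\big(h(\tfrac34t)-h(t)\big)\Big]^{-1}
\]
increases on $(0,t_0]$. The first nonconstant factor increases term by term. The second increases because $2\pi/\sinh2\pi t>1$ on this interval. For the third, write $H(v)=h(\sqrt v)=\prod_{j\ge1}(1+4v/j^2)^{-1}$. The product formula shows that $(1+4v)|H'(v)|$ decreases. With $v=t^2$, the bracket equals
\[
\int_{9/16}^1\frac{1+v}{1+4\lambda v}\,(1+4\lambda v)|H'(\lambda v)|\,d\lambda,
\]
which therefore decreases.
\medskip

\noindent\textit{(iii):} We have $g(t)/t^2\le2\zeta(3)+\frac16<2.58$. The other bounds follow from $g\le D^0<1$ on $[t_0,\infty)$, from $g(\frac12)\le\frac12$, and from the monotonicity of $g$ on $(0,1]$.
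\end{proof}

\section{Bounds for the spectrum of $A_L$}\label{sec.bounds}

We first show that no eigenvalue ever emerges from the lower edge.

\begin{proposition}\label{prop.lower}
For every $L\ge1$, one has $A_L\ge-\frac2\pi\Id$.
\end{proposition}

\begin{proof}
After changing $Y$ into $-Y$, the form $\frac{\pi^2}4\big(\frac2\pi\|\nabla u\|^2+a(u,u)\big)$ is \eqref{eq.Q} with $D_\pm$ replaced by
\[
\widetilde D_+(t)=\coth\pi t+\frac{\pi^2t}{2\sinh^2\pi t}\ge1,\qquad
\widetilde D_-(t)=\tanh\pi t-\frac{\pi^2t}{2\cosh^2\pi t}.
\]
Lemma \ref{lem.schur} applies to these coefficients as well. On $\HH_+$, the weights $p=q=1$ work, since $s_+\le1$.

On $\HH_-$, we take $p_{1/2}=\frac12$ and all other entries of $p$ and $q$ equal to $1$. Then \eqref{eq.rowX} follows from Lemma \ref{lem.D}(iii). For $t=nL\ge1$, Lemma \ref{lem.sums}(iii) gives
\[
s_-(t)-\tfrac12w(\tfrac12,t)\le1-0.19\,t^{-2}\le1-(2+2\pi^2t)e^{-2\pi t}\le\widetilde D_-(t),
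\]
which is \eqref{eq.rowY}.
\end{proof}

\begin{proposition}\label{prop.upper}
Let $L\ge1$ and $\kappa=h(k)\in[2/\pi,1)$.
\begin{itemize}
\item[(i)] If $kL\le\frac34$, then $Q_+$ is positive.
\item[(ii)] If $kL\le\frac38$, then $Q_-$ is positive.
\item[(iii)] If $kL\ge\frac12$, then $Q_-$ takes a negative value.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{(i):} Take $p=1$ and the weight \eqref{eq.q}. All the numbers $m/L$ and $nL$ are at least $\frac43k$. Since $s_+\le g$, both conditions of Lemma \ref{lem.schur} follow from Lemma \ref{lem.D}(ii).
\medskip

\noindent\textit{(ii):} Take $p_{1/2}=\frac78$, $p_m=1$ otherwise, and \eqref{eq.q}. Since $\frac43k\le\frac1{2L}\le\frac12$, Lemma \ref{lem.D}(ii) gives \eqref{eq.rowX}. By Lemma \ref{lem.sums}(iii), and since $w(\frac12,t)\le0.64$ for $t\ge1$,
\begin{equation}\label{eq.78}
s_-(nL)-\tfrac18w(\tfrac12,nL)\le q_n\qquad(n\ge1,\ L\ge1).
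\end{equation}
This implies \eqref{eq.rowY}, because $D_-(nL)\ge\tau\ge1$.
\medskip

\noindent\textit{(iii):} Here $D_+(\frac1{2L})\le0$. Take $X_{1/2}=1$, a small $Y_1>0$, and all other entries zero.
\end{proof}

\section{Comparison between rectangles of different lengths}\label{sec.comp}

The transition must therefore occur in the window $\frac38<kL<\frac12$. We now show that it cannot be reversed. In this section, we write $Q_-^L$ to display the dependence on $L$.

\begin{proposition}\label{prop.mono}
Let $\kappa\in[2/\pi,1)$ and $1\le L<L'$. If $Q_-^L$ is not positive, then $Q_-^{L'}$ takes a negative value.
\end{proposition}

The proof uses the extension of $D_+$ to complex arguments. We set $\gamma=\pi k<0.86$ and
\[
d(\alpha)=D_+(\alpha/\pi)=\frac{\tau\sinh2\alpha-\pi\alpha}{\cosh2\alpha-1}.
\]

\begin{lemma}\label{lem.ray}
The only zero of $d$ in the sector $|\arg\alpha|\le\pi/4$ is the simple zero $\gamma$. Moreover,
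\[
|d(re^{i\pi/4})|\ge\frac r{1+r}\qquad(r>0).
\]
\end{lemma}

We prove this lemma at the end of the section.

\begin{proof}[Proof of Proposition \ref{prop.mono}]
By Proposition \ref{prop.upper}, we may assume that $\frac38<kL<kL'<\frac12$.
\medskip

\textit{Step 1:} We eliminate $X$. When $kL<\frac12$, the coefficients $D_+(m/L)$ have a positive lower bound. Completing the squares gives
\begin{equation}\label{eq.elim}
\min_XQ_-^L(X,Y)=\sum_n\frac{D_-(nL)}nY_n^2-\sum_{n,n'}4\pi^4nn'\,M_{nn'}(L)\,Y_nY_{n'},
\end{equation}
where
\[
M_{nn'}(L)=\frac\pi L\sum_{m\in\Lambda_-}f\Big(\frac{\pi m}L\Big),\qquad f(\alpha)=\frac{\alpha^3P(\alpha)}{d(\alpha)},\qquad
P(\alpha)=\frac1{(\alpha^2+\pi^2n^2)^2(\alpha^2+\pi^2n'^2)^2}.
\]
By assumption, \eqref{eq.elim} is nonpositive for some $Y\ne0$. Since $M_{nn'}>0$, we may replace $Y$ by $|Y|$. The coefficients $D_-(nL)$ decrease with $L$. It is therefore enough to prove that
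\begin{equation}\label{eq.claim}
M_{nn'}'(L)>0\qquad\text{for all }n,n'\ge1\text{ whenever }\tfrac38\le kL<\tfrac12 .
\end{equation}

\textit{Step 2:} We sum the series by residues. Integrate $f(\alpha)\tan\alpha L$ over the boundary of the triangle $|\arg\alpha|<\pi/4$, $\Re\alpha<\pi N/L$, and let the integer $N$ tend to infinity. In the sector, $f=O(|\alpha|^4)$ at $0$ and $f=O(|\alpha|^{-5})$ at infinity. The poles are $\gamma$ and the points $\pi m/L$, $m\in\Lambda_-$, at which $\tan\alpha L$ has residue $-1/L$. With $\Gamma=e^{i\pi/4}(0,\infty)$, we obtain
\[
M_{nn'}(L)=\frac{\pi\gamma^3P(\gamma)}{d'(\gamma)}\tan\gamma L+\Im\int_\Gamma f(\alpha)\tan(\alpha L)\,d\alpha .
\]
Consequently,
\begin{equation}\label{eq.deriv}
M_{nn'}'(L)=\frac{\pi\gamma^4P(\gamma)}{d'(\gamma)\cos^2\gamma L}+\Im\int_\Gamma\frac{\alpha f(\alpha)}{\cos^2\alpha L}\,d\alpha .
\end{equation}

\textit{Step 3:} We show that the first term dominates, uniformly in $n$ and $n'$. On $\Gamma$, the number $\alpha^2$ is purely imaginary, so that
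\[
|P(\alpha)|\le P(0)\le\rho\,P(\gamma),\qquad \rho:=(1+\gamma^2/\pi^2)^4 .
\]
Also, $|\cos\alpha L|\ge\sinh(rL/\sqrt2)$ with $r=|\alpha|$. By Lemma \ref{lem.ray}, the modulus of the integral in \eqref{eq.deriv} is at most $\rho P(\gamma)$ times
\[
\int_0^\infty\frac{(r^3+r^4)\,dr}{\sinh^2(rL/\sqrt2)}=\frac{6\zeta(3)}{L^4}+\frac{12\sqrt2\,\zeta(4)}{L^5}\le\frac{7.22+15.6\,\gamma}{L^4}.
\]
Here we have used $\gamma L\ge3\pi/8$. The same inequality gives $\pi(\gamma L)^4/\cos^2\gamma L>41.3$. Hence \eqref{eq.claim} reduces to
\begin{equation}\label{eq.413}
\rho\,d'(\gamma)\,(7.22+15.6\,\gamma)\le41.3\qquad(0<\gamma\le0.86).
\end{equation}

The partial fraction expansion of $\coth$ gives $z\coth z-1\le\frac{z^2}3-\frac{2z^4}{\pi^2(\pi^2+z^2)}$. Since $\tau=\pi\gamma/\sinh2\gamma$, it follows that
\[
d'(\gamma)=\frac\pi2\,\frac{2\gamma\coth2\gamma-1}{\sinh^2\gamma}\le\frac{2\pi}3\,\frac{1-0.189\,\gamma^2}{1+\gamma^2/3}.
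\]
Expanding both sides shows that $\rho\le(1+\gamma^2/3)(1+\gamma^2/10)$ for $\gamma^2\le0.74$. The left-hand side of \eqref{eq.413} is thus at most
\[
\frac{2\pi}3\,(1-0.089\,\gamma^2)(7.22+15.6\,\gamma).
\]
This function increases on $[0,0.86]$, and its value at $0.86$ is less than $40.4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.ray}]
Real zeros are covered by Lemma \ref{lem.D}(i). By conjugation, it remains to exclude a zero with $2\alpha=x+iy$ and $0<y\le x$. With $c=\pi/(2\tau)$, we would have $\sinh x\cos y=cx$ and $\cosh x\sin y=cy$. Then $\cos y>0$, $\sin y>0$ and $\tan y/y=\tanh x/x<1$. This forces $x\ge y>2\pi$, which contradicts $\sinh x\le|\sinh2\alpha|\le\frac\pi2\sqrt2\,x$.
\medskip

Now let $\alpha=re^{i\pi/4}$, $z=\sqrt2\,r$, and
\[
W=\frac{\sinh2\alpha}{2\alpha}=\sum_{j\ge0}\frac{(4ir^2)^j}{(2j+1)!},\qquad\text{so that}\qquad |d(\alpha)|=\frac{2r\,|\tau W-\pi/2|}{\cosh z-\cos z}.
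\]
For $r\le1.7$, the alternating series give $\Re W\le1$ and $\Im W\ge\frac23r^2(1-\frac2{105}r^4)$. Also, $\cosh z-\cos z=2r^2(1+r^4/90+r^8/113400+\cdots)$.

$\bullet$ If $r\le1$, then $I:=\Im W\ge0.65\,r^2$ and
\[
|\tau W-\pi/2|^2\ge(\pi/2-\tau)^2+\tau^2I^2\ge\frac{\pi^2}4\,\frac{I^2}{1+I^2}.
\]
Hence $1/|d|\le1.012\cdot\frac2\pi\,r\,(1+1/I)\le1+1/r$.

$\bullet$ If $1\le r\le1.7$, then $\Im W\ge0.56\,r^2$ and $\cosh z-\cos z\le2.2\,r^2$. Hence $|d|\ge r/2\ge r/(1+r)$.

$\bullet$ If $1.7\le r\le3.8$, then $\sin z+\cos z<-0.06$ and $1-\tanh z<0.02$. Thus $\Re W=\frac{\cosh z}{2z}(\tanh z\cos z+\sin z)<0$, and
\[
|d|\ge\frac{|\sinh2\alpha|}{\cosh z+1}\ge\tanh\frac z2>0.8>\frac r{1+r}.
\]

$\bullet$ If $r\ge3.8$, then
\[
|d|\ge\frac{\sinh z-\pi r}{\cosh z+1}\ge1-\frac{2+\pi r}{\cosh z}.
\]
We conclude because $(2+\pi r)(1+r)/\cosh(\sqrt2\,r)$ is decreasing on this range and is less than $1$ at $r=3.8$.
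\end{proof}

\section{Characterization of the inf-sup constant}\label{sec.main}

We can now state and prove the main result. Let
\[
b_0=\frac12-\frac1\pi,\qquad b(L)=\frac12\Big(1-\frac{\pi/L}{\sinh(\pi/L)}\Big).
\]

\begin{theorem}\label{th.main}
There is a number $L_*$, with $1.58\le L_*<1.6$, such that the following statements hold.
\begin{itemize}
\item[(i)] If $1\le L\le L_*$, then $\beta(\Omega_L)^2=b_0$ and
\[
\sigma(S_L)=\Sess(S_L)=\Big[\frac12-\frac1\pi,\frac12+\frac1\pi\Big]\cup\{1\}.
\]
\item[(ii)] If $L>L_*$, then $\beta(\Omega_L)^2$ is a simple isolated eigenvalue of $S_L$. It is a strictly decreasing function of $L$ on $(L_*,\infty)$.
\item[(iii)] If $L>L_*$, then $\beta(\Omega_L)^2<\min(b_0,b(L))$ and
\[
\big(b_0-\beta(\Omega_L)^2\big)\big(b(L)-\beta(\Omega_L)^2\big)<\frac1{9L^5}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq.ess} and Proposition \ref{prop.red}, $2/\pi\le\|A_L\|<1$. Let $\mathcal I$ be the set of $L\ge1$ for which $\|A_L\|>2/\pi$. The same two results show that the conclusions of (i) hold for $L\notin\mathcal I$.
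\medskip

\textit{Step 1:} We describe the extreme eigenvalue for $L\in\mathcal I$. Take $\kappa=\|A_L\|=h(k)$. By Proposition \ref{prop.lower}, $\kappa$ is the maximum of $\sigma(A_L)$, and $-\kappa\notin\sigma(A_L)$. By \eqref{eq.ess}, $\kappa$ is an isolated eigenvalue. Both forms $Q_\pm$ are nonnegative, so Proposition \ref{prop.upper}(iii) gives
\begin{equation}\label{eq.half}
kL<\tfrac12 .
\end{equation}
Then $Q_+$ is positive by Proposition \ref{prop.upper}(i), and the eigenspace is the kernel of $Q_-$.

If $(X,Y)\ne0$ lies in this kernel, so does $(|X|,|Y|)$, because $c_{mn}>0$. Hence
\[
D_+(m/L)|X_m|=\sum_nw(n,m/L)|Y_n|,\qquad D_-(nL)|Y_n|=\sum_mw(m,nL)|X_m|.
\]
All the coefficients are positive, so no entry of $(X,Y)$ vanishes. A kernel of dimension two would contain a nonzero vector with a zero entry. Thus $\kappa$ is simple. By Proposition \ref{prop.red}, so is the eigenvalue $\beta(\Omega_L)^2$ of $S_L$.
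\medskip

\textit{Step 2:} We determine the shape of $\mathcal I$. Let $L\in\mathcal I$ and $L'>L$. For $\kappa=\|A_L\|$, the form $Q_-^L$ is not positive, by Step 1. Proposition \ref{prop.mono} then gives $\|A_{L'}\|>\|A_L\|$.

Step 1 also shows that $L\in\mathcal I$ if and only if $Q_-^L$ takes a negative value for $\kappa=2/\pi$. This can be tested on finitely supported sequences, so $\mathcal I$ is open in $[1,\infty)$. The next two steps show that $1.58\notin\mathcal I$ and $1.6\in\mathcal I$. It follows that $\mathcal I=(L_*,\infty)$ with $1.58\le L_*<1.6$, which proves (i) and (ii).

In both steps, $\kappa=2/\pi$. Each listed value of $g$ or $s_\pm$ is obtained by adding the first five terms of the series and bounding the rest with Lemma \ref{lem.sums}(i).
\medskip

\textit{Step 3:} We show that $Q_-$ is positive for $L=1.58$. We use \eqref{eq.q}, with $p_m=1$ for $m\ge\frac72$ and the following first entries:
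\[
\begin{array}{c|ccc}
m&1/2&3/2&5/2\\\hline
g(m/L)\le&0.2185&0.8131&0.9603\\
D_+(m/L)\ge&0.1690&0.9567&0.9985\\
p_m&1.293&0.85&0.962
\end{array}
\]
The table and Lemma \ref{lem.D}(ii) give \eqref{eq.rowX}. Since $D_-(nL)\ge1$, condition \eqref{eq.rowY} follows from
\begin{equation}\label{eq.158}
s_-(t)+0.293\,w(\tfrac12,t)-0.15\,w(\tfrac32,t)-0.038\,w(\tfrac52,t)\le q_n,\qquad t=nL .
\end{equation}
For $n=1$, the left-hand side is at most $1.0412+0.0970-0.0498-0.0061<13/12$.

For $n\ge2$, we have $t\ge3.16$. Lemma \ref{lem.sums}(ii) gives $s_-(t)-1\le0.0888\,t^{-2}\le0.094\,w(\frac12,t)$. The ratios $w(\frac32,t)/w(\frac12,t)$ and $w(\frac52,t)/w(\frac12,t)$ increase with $t$, and they exceed $2.099$ and $1.987$ respectively at $t=3.16$. Then \eqref{eq.158} holds because
\[
0.094+0.293<0.15\times2.099+0.038\times1.987 .
\]
We conclude with Lemma \ref{lem.schur}.
\medskip

\textit{Step 4:} We show that $Q_-$ takes a negative value for $L=1.6$. We apply Lemma \ref{lem.cut}, with $p_m=1$ for $m\ge\frac72$ and the following first entries:
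\[
\begin{array}{c|ccc}
m&1/2&3/2&5/2\\\hline
s_+(m/L)\ge&0.2002&0.7654&0.9235\\
D_+(m/L)\le&0.1549&0.9541&0.9985\\
p_m&1.3&0.8&0.92\\
\text{term of \eqref{eq.renorm}}\le&-0.1170&0.1010&0.0278
\end{array}
\]
For $m\ge\frac72$ and $t=m/L$, Lemma \ref{lem.sums}(ii) gives $D_+(t)-s_+(t)\le1-s_+(t)\le0.182\,t^{-2}$. These indices contribute at most $0.182\,L^2\int_3^\infty y^{-3}dy<0.0259$.

Next, $D_-(1.6)\le1.0013$ and $s_-(1.6)\ge1.0391$, so the index $n=1$ contributes at most $-0.0378$. For $t\ge3.2$, Lemma \ref{lem.sums}(ii) and the bound $D_-(t)\le1+2\pi^2te^{-2\pi t}$ give $D_-(t)-s_-(t)\le-0.08\,t^{-2}$. The indices $n\ge2$ thus contribute at most $-0.08\,(\zeta(3)-1)/L^2<-0.0063$. Altogether,
\[
\mathcal E\le-0.1170+0.1010+0.0278+0.0259-0.0378-0.0063=-0.0064<0 .
\]

\textit{Step 5:} Finally, we prove (iii). Let $L>L_*$ and $\kappa=\|A_L\|$, so that $\tau>1$. By \eqref{eq.half}, $\kappa>h(\frac1{2L})$, which means that $\beta(\Omega_L)^2<b(L)$.

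Take \eqref{eq.q}, together with $p_{1/2}=(\tau-1)L^2$ and $p_m=1$ otherwise. By \eqref{eq.78} and the bound $w(\frac12,t)\le t^{-2}$, the left-hand side of \eqref{eq.rowY} is at most $q_n+\tau-1\le\tau q_n$. Hence \eqref{eq.rowY} holds. By \eqref{eq.half} and Lemma \ref{lem.D}(ii), \eqref{eq.rowX} holds for $m\ge\frac32$. Since $Q_-$ is not positive, \eqref{eq.rowX} must fail for $m=\frac12$. Using $\coth z\ge1/z$ and Lemma \ref{lem.D}(iii), we get
\[
(\tau-1)L^3\Big(\kappa-h\Big(\frac1{2L}\Big)\Big)\le p_{1/2}\,D_+\Big(\frac1{2L}\Big)<g\Big(\frac1{2L}\Big)\le\frac{2.58}{4L^2}.
\]
Now $\tau-1=\pi(b_0-\beta^2)$ and $\kappa-h(\frac1{2L})=2(b(L)-\beta^2)$. The result follows from $2.58/(8\pi)<1/9$.
\end{proof}

The Friedrichs constant $\Gamma(\Omega)$ and the Korn constant $K(\Omega)$ are defined in Appendix \ref{sec.korn}. Combining Theorem \ref{th.main} with \eqref{eq.CD} and Proposition \ref{prop.korn}, we obtain:

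\begin{corollary}
For $1\le L\le L_*$,
\[
\Gamma(\Omega_L)=\frac{\pi+2}{\pi-2},\qquad K(\Omega_L)=\frac{4\pi}{\pi-2}.
\]
Both constants are strictly increasing functions of $L$ on $[L_*,\infty)$.
\end{corollary}

\appendix
\section{The Friedrichs and Korn constants}\label{sec.korn}

Let $\Omega$ be a bounded planar domain, and let $\mathcal A_0$ be the space of square integrable holomorphic functions on $\Omega$ with mean zero. The Friedrichs constant $\Gamma$ is the least constant such that $\|\Re f\|^2\le\Gamma\|\Im f\|^2$ on $\mathcal A_0$. Costabel and Dauge \cite{CD} proved, without any regularity assumption, that
\begin{equation}\label{eq.CD}
\beta^{-2}=1+\Gamma\in[1,\infty].
\end{equation}
Equivalently, $\beta^2=(1-\lambda)/2$, where $\lambda$ is the supremum of $|\int_\Omega f^2|$ over the unit sphere of $\mathcal A_0$.

The Korn constant $K$ is the least constant such that $\|\nabla u\|^2\le K\|\frac12(\nabla u+\nabla u^T)\|^2$ for all $u\in H^1(\Omega)^2$ with $\int_\Omega\curl u=0$. Horgan and Payne \cite{HP} showed that $K=2\beta^{-2}$ on smooth simply connected domains; the non-smooth case is discussed in \cite[Section 7]{CD}. Since a rectangle is not smooth, we give a proof that needs no regularity. Its first half is the standard derivation of Korn's inequality from the inf-sup condition.

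\begin{proposition}\label{prop.korn}
On every bounded simply connected planar domain, $K=2\beta^{-2}$.
\end{proposition}

\begin{proof}
Write $u=u_1+iu_2$, so that $2\partial u=\div u+i\curl u$. Then $K-1$ is the supremum of
\[
R(u)=\frac{\|\Im\partial u\|^2}{\|\Re\partial u\|^2+\|\bar\partial u\|^2}
\]
over the admissible fields. For $v\in H^1_0(\Omega)$, integration by parts gives $\int\partial u\,\overline{\partial v}=\int\bar\partial u\,\overline{\bar\partial v}$ and $\|\partial v\|=\|\bar\partial v\|=\frac12\|\nabla v\|$.

Suppose that $\beta>0$, and let $q=\Im\partial u$. There is $v\in H^1_0(\Omega)$ with $\Im\partial v=q$ and $\|\partial v\|\le\|q\|/\beta$. Then
\[
\|q\|^2=\Re\int_\Omega\bar\partial u\,\overline{\bar\partial v}-\int_\Omega\Re\partial u\,\Re\partial v,\qquad
\|\bar\partial v\|^2+\|\Re\partial v\|^2\le(2\beta^{-2}-1)\|q\|^2 .
\]
The Cauchy--Schwarz inequality yields $R(u)\le2\beta^{-2}-1$.

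Conversely, choose a sequence of unit vectors $f\in\mathcal A_0$ with $\int f^2\to\lambda$. Derivatives of polynomials in the Riemann map are dense in the Bergman space, so we may assume that each $f$ has a bounded primitive $\Phi$. Decompose orthogonally $\bar f=\partial v+\psi$, with $v\in H^1_0(\Omega)$ and $\psi$ holomorphic. Then $\psi\in\mathcal A_0$, and polarization gives $\|\psi\|^2=|\int f\psi|\le\lambda\|\psi\|$. Since $\int\psi\bar f\to\lambda$, we get $\|\psi-\lambda f\|\to0$.

The field $u=i(v+2(1+\lambda)\Phi)$ is admissible, and it satisfies
\[
\partial u=i(3+\lambda)\Re f-(1+\lambda)\Im f+o(1)\ \text{ in }L^2(\Omega),\qquad\|\bar\partial u\|^2\to1-\lambda^2 .
\]
Moreover, $\|\Re f\|^2\to(1+\lambda)/2$ and $\|\Im f\|^2\to(1-\lambda)/2$. Hence $R(u)\to(3+\lambda)/(1-\lambda)=2\beta^{-2}-1$, the limit being infinite if $\lambda=1$.
\end{proof}

\end{document}
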